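\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the sparse Gordon theorem]{A short proof of the sparse Gordon theorem of Bourgain, Dirksen and Nelson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a set of unit vectors in $\R^n$, and let $\Phi$ be a sparse Johnson--Lindenstrauss transform with $m$ rows and column sparsity $s$. Bourgain, Dirksen and Nelson gave conditions on $m$, $s$ and a complexity parameter $\kappa(T)$ under which
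$$
\E\sup_{x\in T}\big|\|\Phi x\|_2^2-1\big|<\eps .
$$
We give a short proof of their theorem, in which the only substantial result quoted is Sudakov's inequality. Their covering argument, built on duality of entropy, Maurey's lemma and two dyadic decompositions, is replaced by one induction: select a few heavy rows, halve the Euclidean radius on their supports, and repeat. The proof also loses fewer logarithms, and it needs no negative correlation within columns.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Many algorithms for high-dimensional data begin by applying a random linear map $\Phi:\R^n\to\R^m$, with $m$ much smaller than $n$, and then work with the images. This is harmless when $\Phi$ nearly preserves the lengths of the vectors that matter. After normalization these vectors form a subset $T$ of the unit sphere $S^{n-1}$, and for a given $\eps\in(0,1/2)$ one asks that
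\begin{equation}\label{eq:goal}
\E\sup_{x\in T}\big|\|\Phi x\|_2^2-1\big|<\eps .
\end{equation}
For finite $T$, the Johnson--Lindenstrauss lemma \cite{JL84} allows $m$ of order $\eps^{-2}\log|T|$. For general $T$ and Gaussian $\Phi$, Gordon \cite{Gor88} showed that $m$ of order $\eps^{-2}(g^2(T)+1)$ is enough, where $g(T)$ is the Gaussian mean width.

A Gaussian matrix is expensive to apply. Faster maps have been built from the Fourier transform \cite{AC09} and from sparse matrices \cite{Ach03,DKS10,KN14}. Our subject is the sparse Johnson--Lindenstrauss transform (SJLT) of Kane and Nelson \cite{KN14}, each column of which has $s$ non-zero entries, equal to $\pm s^{-1/2}$. Bourgain, Dirksen and Nelson \cite{BDN15} found the counterpart of Gordon's theorem for this map. It involves the parameter
\begin{equation}\label{eq:kappa}
\kappa(T)=\max_{1\le q\le\frac ms\log s}\ \frac1{\sqrt{qs}}\Big(\E_\eta\Big(\E_g\sup_{x\in T}\Big|\sum_{j=1}^n\eta_jg_jx_j\Big|\Big)^q\Big)^{1/q}.
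\end{equation}
Here $s\ge2$, the $g_j$ are standard Gaussian, the $\eta_j$ are Bernoulli with mean $qs/(m\log s)$, and all are independent. Our proof uses only integer $q$, so the maximum may be read over integers or over reals.

\begin{theorem}[{\cite[Theorem 3]{BDN15}}]\label{thm:BDN}
There is a universal constant $C_0$ such that an SJLT satisfies \eqref{eq:goal} for $T\subset S^{n-1}$ whenever
\begin{gather}
m\ge C_0\,\eps^{-2}(\log m)^3(\log n)^5\,(g^2(T)+1),\label{eq:hm}\\
s\ge C_0\,\eps^{-2}(\log m)^6(\log n)^4,\label{eq:hs}\\
(\log m)^2(\log n)^{5/2}\,\kappa(T)<\eps.\label{eq:hk}
\end{gather}
\end{theorem}

The proof in \cite{BDN15} starts from the chaos inequality of Krahmer, Mendelson and Rauhut \cite{KMR14}, which reduces the problem to covering $T$ in a random norm. The covering estimate is the hard part. A duality theorem for entropy numbers \cite{BPST89} turns it into a problem about a convex hull of $m$ Euclidean balls. Maurey's lemma shortens the convex combinations, and their coefficients are sorted into dyadic classes. The columns are then sorted into dyadic classes by the number of selected rows they meet. Finally, the dual Sudakov inequality is applied to each class of columns, and three ranges of classes are estimated separately.

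Much has been learned since about the case of a linear subspace, where the sharp parameters were conjectured in \cite{NN13}. See \cite{Coh16,CDD25,Tro26,Tik26}, and the preprint \cite{Hei26}, which obtains these parameters for the block construction. For general $T$ and uniformly random column supports, Plan and Vershynin \cite{PV25} bound the distortion by a multiple of $(g(T)+1)/\sqrt{s\log(2m/s)}$. As they point out, this does not recover the subspace embeddings of polylogarithmic sparsity that Theorem~\ref{thm:BDN} provides. We know of no second proof of Theorem~\ref{thm:BDN}, which suggests the following question.

\begin{question}\label{que:main}
\textup{Can the covering numbers behind Theorem~\ref{thm:BDN} be estimated directly on $T$, without passing to a dual problem?}
\end{question}

\medskip
\paragraph{\textbf{Main contribution:}} We answer Question~\ref{que:main} by a short induction (Lemma~\ref{lem:halving}). It leads to the following bound, which implies Theorem~\ref{thm:BDN}.

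\begin{theorem}[Main Theorem]\label{thm:main}
Let $n\ge2$ and $3\le s\le m$. For every non-empty $T\subset S^{n-1}$, an SJLT satisfies
$$
\E\sup_{x\in T}\big|\|\Phi x\|_2^2-1\big|\le C(\Delta+\Delta^2),\qquad
\Delta=(\log m)^{1/2}(\log n)^2\Big(\kappa(T)+\frac1{\sqrt s}\Big),
$$
where $C$ is a universal constant.
\end{theorem}

The proof uses no entropy duality, no Maurey lemma, and neither of the two dyadic decompositions. It does not quote the chaos inequality of \cite{KMR14} either, since the special case we need has a brief direct proof. What remains is Sudakov's inequality and two elementary facts about random signs.

Several ingredients are borrowed. The random norm comes from \cite{BDN15}, as does the plan of taking a union bound over sets of rows and comparing their supports with Bernoulli selectors (Lemma~\ref{lem:W}). The chaining in Lemma~\ref{lem:chain} is a finite version of \cite[Lemma 3.2 and Corollary 3.3]{KMR14}. Lemma~\ref{lem:heavy} is an energy increment argument, of a kind familiar from weak regularity \cite{FK99} and from decompositions of submodular functions \cite{GHRU13}.

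The step we believe to be new is Lemma~\ref{lem:halving}, and it too has relatives. Iterating a covering estimate over dyadic radii is classical, see for instance \cite{TJ87}. Discarding coordinates while refining a partition is a feature of \cite{BL14}. Averages over coordinate projections control sup-norm entropy by way of the shattering dimension; see \cite{MV04} and \cite[Appendix A]{SST10}. A different vector-dependent separation of heavy rows is used for subspaces in \cite{Tik26}.

\subsection{Applications}

The parameter $\kappa(T)$ is unchanged, so the estimates for it in \cite[Section 8]{BDN15} can be inserted into Theorem~\ref{thm:main} as they stand. Figure~\ref{fig:compare} compares the sufficient conditions. We work out one example, a finite union of subspaces, which includes finite sets, single subspaces and sparse vectors.

\begin{figure}[ht]
\begin{center}
{\small\renewcommand{\arraystretch}{1.3}
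\begin{tabular}{|c|c|c|}
\hline
\textbf{requirement} & \textbf{Theorem~\ref{thm:main}} & \textbf{Theorem~\ref{thm:BDN}}\\
\hline
$\eps/\kappa(T)$ at least & $(\log m)^{1/2}(\log n)^2$ & $(\log m)^2(\log n)^{5/2}$\\
\hline
$\eps^2s$ at least & $(\log m)(\log n)^4$ & $(\log m)^6(\log n)^4$\\
\hline
$\eps^2m/(g^2(T)+1)$ at least & no separate condition & $(\log m)^3(\log n)^5$\\
\hline
\end{tabular}}
\caption{Conditions that give \eqref{eq:goal}, up to universal constants.}\label{fig:compare}
\end{center}
\end{figure}

Section~\ref{sec:prelim} sets up notation, and Section~\ref{sec:overview} explains the idea. Section~\ref{sec:proof} proves Theorems~\ref{thm:main} and~\ref{thm:BDN}. The example is in Section~\ref{sec:example}, and Section~\ref{sec:discussion} comments on the remaining losses. The standard tools are stated in Appendix~\ref{sec:tools}.

\section{Preliminaries}\label{sec:prelim}

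Logarithms are natural, $[n]=\{1,\dots,n\}$, and $B_2$ is the closed Euclidean unit ball of $\R^n$. The notation $a\lesssim b$ means $a\le Cb$ with $C$ universal. The mean width of a non-empty bounded set $S\subset\R^n$ is
$$
g(S)=\E_g\sup_{x\in S}\ip{g,x}.
$$
It is unchanged by translation of $S$. It does not increase when $S$ is replaced by a subset, or by its image under a coordinate projection. The last fact is Jensen's inequality, applied to the discarded coordinates of $g$.

An SJLT has entries $\Phi_{ij}=s^{-1/2}\delta_{ij}\sigma_{ij}$. The $\sigma_{ij}$ are independent uniform signs. They are independent of the \emph{pattern} $\delta\in\{0,1\}^{m\times n}$, about which we assume that
\begin{itemize}
\item every column of $\delta$ contains exactly $s$ ones;
\item the columns of $\delta$ are independent;
\item $\E\delta_{ij}\le s/m$ for all $i,j$.
\end{itemize}
The definition in \cite{BDN15} asks more, namely $\E\prod_{i\in A}\delta_{ij}\le(s/m)^{|A|}$ for every $A\subset[m]$. We need this only for $|A|=1$.

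For a set of rows $A\subset[m]$, let
$$
J_A=\{j\in[n]:\delta_{ij}=1\text{ for some }i\in A\},
$$
and let $P_A$ be the coordinate projection of $\R^n$ onto $J_A$. Put
$$
\|x\|_*=\max_{i\in[m]}\|P_{\{i\}}x\|_2 .
$$
This is $\sqrt s$ times the norm $\|x\|_\delta$ of \cite{BDN15}. No column of $\delta$ vanishes, so $\|x\|_\infty\le\|x\|_*\le\|x\|_2$. Moreover,
\begin{equation}\label{eq:disjoint}
\|x+y\|_*^2\le\|x\|_*^2+\|y\|_*^2\qquad\text{if $x$ and $y$ have disjoint supports.}
\end{equation}

Unless stated otherwise, $n,s,m,T$ are as in Theorem~\ref{thm:main}. We measure the quality of a pattern by the single number
\begin{equation}\label{eq:W}
W=W(\delta)=\max\Big\{\sqrt{\log m},\ \max_{\emptyset\ne A\subset[m]}\frac{g(P_AT)}{\sqrt{|A|}}\Big\}\ \ge1 .
\end{equation}

\section{Overview of proof of main theorem}\label{sec:overview}

Fix the pattern. For chaining over the signs, we want to cover $T$ at scale $t$ in the norm $\|\cdot\|_*$ with entropy about $W^2/t^2$.

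A vector $x$ of Euclidean length at most $r$ has few heavy rows: after deleting the supports of some set $A$ of at most $r^2/t^2$ rows, what is left has $\|\cdot\|_*$-norm at most $t$. The set $A$ is cheap to record, and it remains to approximate $P_Ax$. Sudakov's inequality would do this to accuracy $t$ at an entropy cost of $W^2|A|/t^2$. For $r=1$ this is $W^2/t^4$, which is too large.

We therefore approximate $P_Ax$ only to accuracy $r/2$. The cost is now of order
$$
\frac{g^2(P_AT)}{r^2}\le\frac{W^2|A|}{r^2}\le\frac{W^2}{t^2},
$$
whatever the value of $r$. The error has half the length, and it ranges over a set that obeys the same width bounds as $T$. So we may treat the error in the same way, with a new set of heavy rows. After about $\log(1/t)$ rounds it is negligible.

Chaining then bounds the distortion in terms of $W(\log n)^2/\sqrt s$. The randomness of the pattern enters only at the end, where a union bound compares $W$ with $\kappa(T)$.

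\section{Proof of the main theorem}\label{sec:proof}

In the first three lemmas the pattern $\delta$ is fixed.

\begin{lemma}\label{lem:heavy}
For every $x\in\R^n$ and $t>0$ there is a set $A\subset[m]$ with $|A|\le\|x\|_2^2/t^2$ and $\|x-P_Ax\|_*\le t$.
\end{lemma}

\begin{proof}
Let $A$ maximize $\|P_Ax\|_2^2-t^2|A|$. Comparison with the empty set gives $t^2|A|\le\|x\|_2^2$. Comparison with $A\cup\{i\}$ gives
$$
\|P_{\{i\}}(x-P_Ax)\|_2^2=\|P_{A\cup\{i\}}x\|_2^2-\|P_Ax\|_2^2\le t^2
$$
for every $i$.
\end{proof}

Call a non-empty bounded set $S\subset\R^n$ \emph{narrow} if $g(P_AS)\le W\sqrt{|A|}$ for all $A\subset[m]$. By \eqref{eq:W}, $T$ is narrow. Non-empty subsets and translates of a narrow set are narrow. So are its coordinate projections, because coordinate projections commute and do not increase the mean width.

\begin{lemma}\label{lem:halving}
Let $t>0$, let $0<r\le1$, and let $\ell\ge0$ be an integer. Every narrow set $S\subset rB_2$ can be partitioned into at most $\exp(C_1\ell W^2/t^2)$ cells such that
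$$
\|x-y\|_*^2\le4\,(\ell t^2+4^{-\ell}r^2)
$$
whenever $x$ and $y$ lie in the same cell. Here $C_1$ is a universal constant.
\end{lemma}

\begin{proof}
We use induction on $\ell$, for all $r$ and $S$ at once. For $\ell=0$ one cell suffices, since $\|\cdot\|_*\le\|\cdot\|_2$.

Let $\ell\ge1$. There are at most $(m+1)^{1/t^2}\le\exp(2W^2/t^2)$ sets $A\subset[m]$ with $|A|\le r^2/t^2$. For each of them, Sudakov's inequality (Lemma~\ref{lem:sudakov}) gives a Euclidean $(r/2)$-net $Z_A$ of $P_AS$ with
$$
\log|Z_A|\lesssim\frac{W^2|A|}{r^2}\le\frac{W^2}{t^2}.
$$
Label each $x\in S$ with a pair $(A,z)$, where $A$ is given by Lemma~\ref{lem:heavy} and $z\in Z_A$ satisfies $\|P_Ax-z\|_2\le r/2$. For a suitable universal $C_1$ there are at most $\exp(C_1W^2/t^2)$ labels.

Let $S'$ be the set of points that carry a given label $(A,z)$, and suppose it is non-empty. The set $P_AS'-z$ is narrow and lies in $(r/2)B_2$. Partition it by the induction hypothesis with $\ell-1$ and $r/2$, and pull this partition back to $S'$ under $x\mapsto P_Ax-z$. If $x,y\in S'$ lie in the same cell, then by \eqref{eq:disjoint},
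\begin{align*}
\|x-y\|_*^2&\le\|(x-P_Ax)-(y-P_Ay)\|_*^2+\|P_Ax-P_Ay\|_*^2\\
&\le4t^2+4\big((\ell-1)t^2+4^{-\ell}r^2\big).
\end{align*}
All labels together give at most $\exp(C_1\ell W^2/t^2)$ cells.
\end{proof}

For $\ell\ge1$, apply Lemma~\ref{lem:halving} with $S=T$, $r=1$ and $t=2^{-\ell}/\sqrt\ell$, and choose one point in each cell. This gives maps $\pi_\ell:T\to T$ with
\begin{equation}\label{eq:nets}
\|x-\pi_\ell x\|_*\le3\cdot2^{-\ell}\quad(x\in T),\qquad\log|\pi_\ell(T)|\le C_1\ell^24^\ell W^2 .
\end{equation}
If we set $\pi_0x=0$, then \eqref{eq:nets} also holds for $\ell=0$.

\begin{lemma}\label{lem:chain}
Let $D=\E_\sigma\sup_{x\in T}\big|\|\Phi x\|_2^2-1\big|$ and $\Gamma=W(\log n)^2/\sqrt s$. Then $D\lesssim\Gamma+\Gamma^2$.
\end{lemma}

\begin{proof}
Let $\Phi'$ have the same pattern as $\Phi$ and independent signs $\sigma'$, and put $Q(x)=\ip{\Phi x,\Phi'x}$. Expectations in this proof are over $\sigma$ and $\sigma'$. For $x\in T$, the quantity $\|\Phi x\|_2^2$ is a quadratic form in $\sigma$ with mean $1$. Decoupling (Lemma~\ref{lem:signs}(b)) therefore gives $D\le4\E\sup_{x\in T}|Q(x)|$.

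Let $L=\lceil2\log_2n\rceil$ and $u_\ell(x)=\pi_\ell x-\pi_{\ell-1}x$. Telescoping gives
\begin{equation}\label{eq:telescope}
Q(\pi_Lx)=\sum_{\ell=1}^L\Big(\ip{\Phi u_\ell(x),\Phi'\pi_\ell x}+\ip{\Phi\pi_{\ell-1}x,\Phi'u_\ell(x)}\Big).
\end{equation}
For fixed $u\in\R^n$ and $v\in\R^m$, the variable $\ip{\Phi u,v}$ is a linear combination of the $\sigma_{ij}$. The sum of the squares of its coefficients is
$$
\frac1s\sum_{i=1}^mv_i^2\,\|P_{\{i\}}u\|_2^2\le\frac1s\|u\|_*^2\|v\|_2^2 .
$$
By \eqref{eq:nets} we have $\|u_\ell(x)\|_*\le9\cdot2^{-\ell}$, and the pair $(\pi_{\ell-1}x,\pi_\ell x)$ takes at most $\exp(2C_1\ell^24^\ell W^2)$ values. Condition on $\sigma'$ and apply the maximal inequality (Lemma~\ref{lem:signs}(a)) to get
$$
\E\sup_{x\in T}|\ip{\Phi u_\ell(x),\Phi'\pi_\ell x}|
\lesssim\frac{\ell W}{\sqrt s}\,\E\sup_{x\in T}\|\Phi'x\|_2
\le\frac{\ell W}{\sqrt s}\sqrt{1+D}.
$$
Conditioning on $\sigma$ gives the same bound for the other term in \eqref{eq:telescope}. Summing over $\ell$, we obtain $\E\sup_{x\in T}|Q(\pi_Lx)|\lesssim\Gamma\sqrt{1+D}$.

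It remains to compare $x$ with $y=\pi_Lx$. Both are unit vectors, so for all $j,k$ we have $|x_jx_k-y_jy_k|\le2\|x-y\|_\infty\le6n^{-2}$. Also $\E\ip{\Phi e_j,\Phi'e_k}^2=s^{-2}\sum_i\delta_{ij}\delta_{ik}\le1/s$. Hence
$$
\E\sup_{x\in T}|Q(x)-Q(\pi_Lx)|\le\frac6{n^2}\sum_{j,k=1}^n\E|\ip{\Phi e_j,\Phi'e_k}|\le\frac6{\sqrt s}\lesssim\Gamma .
$$
Thus $D\lesssim\Gamma\sqrt{1+D}$. As $D$ is finite, it follows that $D\lesssim\Gamma+\Gamma^2$.
\end{proof}

We now let the pattern be random, and write $\kappa=\kappa(T)$.

\begin{lemma}\label{lem:W}
We have $\E_\delta W^2\lesssim(1+s\kappa^2)\log m$.
\end{lemma}

\begin{proof}
For $U\subset[n]$ let $h(U)=\E_g\sup_{x\in T}|\sum_{j\in U}g_jx_j|$. By Jensen's inequality $h$ is non-decreasing in $U$, and clearly $g(P_AT)\le h(J_A)$. Put $b=\lceil2\log m\rceil\ge3$. We claim that for every non-empty $A\subset[m]$,
\begin{equation}\label{eq:moment}
\big(\E_\delta h(J_A)^q\big)^{1/q}\le2\kappa\sqrt{qs},\qquad\text{where }q=b|A| .
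\end{equation}
Let $q_*=(m/s)\log s>1$, so that the selectors $\eta_j$ in \eqref{eq:kappa} have mean $q/q_*$.

Suppose $q\le q_*$. The events $\{j\in J_A\}$ are independent, and each has probability at most $|A|s/m\le q/q_*$. We can therefore couple $\delta$ and $\eta$ so that $J_A\subset\{j:\eta_j=1\}$, and \eqref{eq:moment} follows from \eqref{eq:kappa}.

Suppose $q>q_*$. Use \eqref{eq:kappa} with the exponent $\lfloor q_*\rfloor$, for which the selectors have mean at least $1/2$. Jensen's inequality in $\eta$ gives $\frac12h([n])\le\kappa\sqrt{q_*s}$. Since $h(J_A)\le h([n])$, we again get \eqref{eq:moment}.

By \eqref{eq:moment}, Markov's inequality and a union bound, for all $u\ge1$,
$$
\bP\Big(\max_{A\ne\emptyset}\frac{h(J_A)}{\sqrt{|A|}}>2eu\,\kappa\sqrt{bs}\Big)
\le\sum_{k=1}^mm^k(eu)^{-bk}\le u^{-3}\sum_{k=1}^m m^{-k}\le u^{-3}.
$$
Integrating this tail bound proves the lemma.
\end{proof}

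\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:W} gives $\E_\delta\Gamma^2\lesssim\Delta^2$. Now average Lemma~\ref{lem:chain} over $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BDN}]
If $n=1$, then $\Phi$ is an isometry. If $n\ge2$, then $m\ge s\ge2$ and \eqref{eq:hs} give $m\ge s\ge C_0(\log2)^{10}$. So for large $C_0$ we have $s\ge3$, and Theorem~\ref{thm:main} applies. By \eqref{eq:hk} and \eqref{eq:hs},
$$
\Delta\le\frac{\eps}{(\log m)^{3/2}(\log n)^{1/2}}+\frac{\eps}{C_0^{1/2}(\log m)^{5/2}}\le\frac{3\eps}{(\log m)^{3/2}} .
$$
If the universal constant $C_0$, and with it $m$, is large enough, then $C(\Delta+\Delta^2)<\eps$. Condition \eqref{eq:hm} was not needed.
\end{proof}

\section{Example application of main theorem}\label{sec:example}

The estimate for $\kappa(T)$ below is the one in \cite[Section 8.4.2]{BDN15}, and we include a proof for completeness. The conditions obtained there carry the factor $(\log m)^4(\log n)^5$ in front of $d$ and $\log N$.

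\begin{corollary}
Let $T$ consist of the unit vectors in a union of $N$ subspaces of $\R^n$, each of dimension at most $d$. Then \eqref{eq:goal} holds if, for a large enough universal constant $C_2$,
$$
m\ge C_2\,\eps^{-2}(\log m)(\log n)^4\,d,\qquad
m\ge s\ge C_2\,\eps^{-2}(\log m)(\log n)^4\log(2N).
$$
\end{corollary}

\begin{proof}
Fix $q$ in \eqref{eq:kappa}, and let $p\le qs/m$ be the mean of the selectors. For each of the subspaces $E$, let $\Pi_E$ be the orthogonal projection onto $E$, and put $Y_E=\sum_j\eta_j\|\Pi_Ee_j\|_2^2$. Given $\eta$, the function $g\mapsto\|\sum_j\eta_jg_j\Pi_Ee_j\|_2$ is $1$-Lipschitz and has second moment $Y_E$. By \eqref{eq:conc},
$$
\E_g\sup_{x\in T}\Big|\sum_j\eta_jg_jx_j\Big|\le\max_E\sqrt{Y_E}+\sqrt{2\log N}.
$$
The weights $\|\Pi_Ee_j\|_2^2$ lie in $[0,1]$ and have sum at most $d$, so $\E e^{Y_E}\le e^{2pd}$. Hence $\max_EY_E$ exceeds $2pd+\log N+u$ with probability at most $e^{-u}$, and its $L^q$-norm is $\lesssim pd+\log N+q$. It follows that
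$$
\kappa(T)\lesssim\sqrt{d/m}+\sqrt{\log(2N)/s},
$$
and Theorem~\ref{thm:main} gives the result.
\end{proof}

\section{Discussion}\label{sec:discussion}

Each logarithm in Theorem~\ref{thm:main} has one source. The factor $(\log m)^{1/2}$ pays for choosing sets of rows. One factor $\log n$ pays for the rounds of halving in Lemma~\ref{lem:halving}, and the other for the levels of the chain. We do not claim that these powers are optimal. For a single subspace, the specialized results cited in the introduction are sharper.

In \cite[Section 9]{BDN15}, part of the logarithmic loss is traced to the use of entropy duality, with a reference to Pietsch's duality conjecture. Counterexamples to that conjecture have recently been announced \cite{OAI26}. The present proof does not depend on any form of it.

As in \cite{BDN15}, the sparsity is quadratic in $1/\eps$, while \cite{KN14} achieves linear dependence for finite sets. Under our three assumptions on the pattern this cannot be avoided. Indeed, split the rows into $m/s$ groups of size $s$, and let each column occupy one uniformly random group. If $n>m/s$, then two columns share a support, and their inner product is an average of $s$ independent signs. The expected distortion on $\{(e_j+e_k)/\sqrt2:j<k\}$ is then at least a constant times $s^{-1/2}$. A general theorem with linear dependence on $1/\eps$ would have to use more about the distribution of a column.

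\begin{thebibliography}{GHRU13}

\bibitem[Ach03]{Ach03} D.~Achlioptas. Database-friendly random projections: Johnson--Lindenstrauss with binary coins. \emph{J. Comput. System Sci.} 66, 2003.

\bibitem[AC09]{AC09} N.~Ailon and B.~Chazelle. The fast Johnson--Lindenstrauss transform and approximate nearest neighbors. \emph{SIAM J. Comput.} 39, 2009.

\bibitem[BL14]{BL14} W.~Bednorz and R.~Lata{\l}a. On the boundedness of Bernoulli processes. \emph{Ann. of Math.} 180, 2014.

\bibitem[BDN15]{BDN15} J.~Bourgain, S.~Dirksen and J.~Nelson. Toward a unified theory of sparse dimensionality reduction in Euclidean space. \emph{Geom. Funct. Anal.} 25, 2015. Numbering as in arXiv:1311.2542.

\bibitem[BPST89]{BPST89} J.~Bourgain, A.~Pajor, S.~J. Szarek and N.~Tomczak-Jaegermann. On the duality problem for entropy numbers of operators. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1376, 1989.

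\bibitem[CDD25]{CDD25} S.~Chenakkod, M.~Derezi\'nski and X.~Dong. Optimal subspace embeddings: resolving Nelson--Nguyen conjecture up to sub-polylogarithmic factors. arXiv:2508.14234, 2025.

\bibitem[Coh16]{Coh16} M.~B. Cohen. Nearly tight oblivious subspace embeddings by trace inequalities. In \emph{SODA}, 2016.

\bibitem[DKS10]{DKS10} A.~Dasgupta, R.~Kumar and T.~Sarl\'os. A sparse Johnson--Lindenstrauss transform. In \emph{STOC}, 2010.

\bibitem[FK99]{FK99} A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica} 19, 1999.

\bibitem[Gor88]{Gor88} Y.~Gordon. On Milman's inequality and random subspaces which escape through a mesh in $\R^n$. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1317, 1988.

\bibitem[GHRU13]{GHRU13} A.~Gupta, M.~Hardt, A.~Roth and J.~Ullman. Privately releasing conjunctions and the statistical query barrier. \emph{SIAM J. Comput.} 42, 2013.

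\bibitem[Hei26]{Hei26} D.~Heidary. SparseStack is an optimal oblivious subspace embedding. arXiv:2609.02978, 2026.

\bibitem[JL84]{JL84} W.~B. Johnson and J.~Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. \emph{Contemp. Math.} 26, 1984.

\bibitem[KN14]{KN14} D.~M. Kane and J.~Nelson. Sparser Johnson--Lindenstrauss transforms. \emph{J. ACM} 61, 2014.

\bibitem[KMR14]{KMR14} F.~Krahmer, S.~Mendelson and H.~Rauhut. Suprema of chaos processes and the restricted isometry property. \emph{Comm. Pure Appl. Math.} 67, 2014. Numbering as in arXiv:1207.0235.

\bibitem[LT91]{LT91} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem[MV04]{MV04} S.~Mendelson and R.~Vershynin. Remarks on the geometry of coordinate projections in $\R^n$. \emph{Israel J. Math.} 140, 2004.

\bibitem[NN13]{NN13} J.~Nelson and H.~L. Nguyen. OSNAP: faster numerical linear algebra algorithms via sparser subspace embeddings. In \emph{FOCS}, 2013.

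\bibitem[OAI26]{OAI26} OpenAI. Counterexamples to the duality conjecture for metric entropy. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[PV25]{PV25} Y.~Plan and R.~Vershynin. Random matrices acting on sets: independent columns. arXiv:2502.16827, 2025.

\bibitem[SST10]{SST10} N.~Srebro, K.~Sridharan and A.~Tewari. Optimistic rates for learning with a smooth loss. arXiv:1009.3896, 2010.

\bibitem[Tik26]{Tik26} K.~Tikhomirov. Level-set entropy and sparse randomized embeddings. arXiv:2607.23017, 2026.

\bibitem[TJ87]{TJ87} N.~Tomczak-Jaegermann. Dualit\'e des nombres d'entropie pour des op\'erateurs \`a valeurs dans un espace de Hilbert. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 305, 1987.

\bibitem[Tro26]{Tro26} J.~A. Tropp. Comparison theorems for the extreme eigenvalues of a random symmetric matrix. arXiv:2603.04365, 2026.

\end{thebibliography}

\appendix

\section{Tools from probability theory}\label{sec:tools}

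The first tool is Sudakov's inequality; see \cite[Theorem 3.18]{LT91}.

\begin{lemma}\label{lem:sudakov}
Let $S\subset\R^n$ be non-empty and bounded, and let $u>0$. There is a finite set $Z\subset\R^n$ with $S\subset Z+uB_2$ and $\log|Z|\lesssim g^2(S)/u^2$.
\end{lemma}

The next two facts are the usual maximal and decoupling inequalities for random signs. We recall their standard proofs.

\begin{lemma}\label{lem:signs}
Let $\sigma,\sigma'$ be independent and uniform on $\{-1,1\}^k$.
\begin{enumerate}
\item[(a)] For every finite non-empty $F\subset\R^k$,
$$
\E\max_{a\in F}|\ip{\sigma,a}|\le\sqrt{2\log(2|F|)}\,\max_{a\in F}\|a\|_2 .
$$
\item[(b)] For every bounded non-empty set $\mathcal M$ of $k\times k$ matrices,
$$
\E\sup_{M\in\mathcal M}\big|\ip{\sigma,M\sigma}-\E\ip{\sigma,M\sigma}\big|\le4\E\sup_{M\in\mathcal M}|\ip{\sigma,M\sigma'}| .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $R=\max_{a\in F}\|a\|_2$ and $\lambda>0$. Since $\E e^{\pm\lambda\ip{\sigma,a}}\le e^{\lambda^2R^2/2}$, Jensen's inequality bounds the left side by $\lambda^{-1}\log(2|F|)+\lambda R^2/2$. Now optimize over $\lambda$.

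(b) If $I$ is a uniformly random subset of $[k]$, then
$$
\ip{\sigma,M\sigma}-\E\ip{\sigma,M\sigma}=4\E_I\sum_{i\in I,\ j\notin I}M_{ij}\sigma_i\sigma_j .
$$
Move $\E_I$ outside the supremum by Jensen's inequality. For fixed $I$, replacing $\sigma_j$ by $\sigma_j'$ for $j\notin I$ does not change the joint law of these sums. The new sum is the conditional expectation of $\ip{\sigma,M\sigma'}$ given $(\sigma_i)_{i\in I}$ and $(\sigma_j')_{j\notin I}$. A second use of Jensen's inequality finishes the proof.
\end{proof}

The last tool is used only in the example of Section~\ref{sec:example}. Gaussian concentration says that $\E e^{\lambda(f(g)-\E f(g))}\le e^{\lambda^2/2}$ for every $1$-Lipschitz $f:\R^n\to\R$ and every real $\lambda$. The argument for (a) then shows that $1$-Lipschitz functions $f_1,\dots,f_N$ satisfy
\begin{equation}\label{eq:conc}
\E\max_{i\le N}f_i(g)\le\max_{i\le N}\E f_i(g)+\sqrt{2\log N}.
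\end{equation}

\end{document}
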